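\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grad}{\operatorname{grad}}

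\title{Toeplitz operators and singular symplectic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact connected Lie group act on a prequantized compact K\"ahler manifold. We prove that the unitarized Guillemin--Sternberg isomorphism carries the Toeplitz operator of an invariant function to the Toeplitz operator of the reduced function, up to $O(k^{-1})$ in operator norm. No regularity assumption is made on the level of the moment map, and a single constant serves for all irreducible representations. The order of the error is optimal: at a singular level, the reduced operator need not have a subprincipal symbol, even a bounded measurable one. We also compare the norms of a state before and after reduction, and prove the correspondence principle for Toeplitz operators on singular quotients.
\end{abstract}

\maketitle

\section{Introduction}

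Let $(M,\om)$ be a compact connected K\"ahler manifold and $L\to M$ a holomorphic Hermitian line bundle of curvature $-i\om$. Write $\Hi_k$ for the space of holomorphic sections of $L^k$, $\Pi_k$ for the orthogonal projector onto it, and $\T_k(f)=\Pi_kf\Pi_k$ for the Toeplitz operator of a function $f$. Suppose that a compact connected Lie group $G$ acts on $L\to M$ by holomorphic unitary automorphisms, with moment map $\mu:M\to\g^*$.

Call a pair $(\la,k)$ \emph{admissible} if $k$ is a positive integer, $\la\in\mu(M)$ and $k\la$ is a dominant weight. These pairs index the multiplicity spaces $\Hi_{\la,k}$ of the representation $\Hi_k$. When $G$ is a torus, they are the joint eigenspaces of the quantized components of $\mu$. The classical counterpart of $\Hi_{\la,k}$ is the reduced space
$$M_\la=\mu^{-1}(\Or_\la)/G,$$
where $\Or_\la$ is the coadjoint orbit of $\la$. In general $M_\la$ is not an orbifold, but only a stratified K\"ahler space \cite{SL,Sj}. It has a quantum space $\Hi^r_{\la,k}$ of holomorphic sections, with the $L^2$ product of its open stratum. A bounded function $b$ on $M_\la$ therefore has a Toeplitz operator $\T^r_{\la,k}(b)$. Precise definitions are given in Section~\ref{sGS}.

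\begin{theo}[Guillemin--Sternberg \cite{GS1}, Sjamaar \cite{Sj}]\label{tGS}
For every admissible pair, restriction of sections defines a vector space isomorphism $\V_{\la,k}:\Hi_{\la,k}\to\Hi^r_{\la,k}$.
\end{theo}

This map is not unitary. Following Charles \cite{Ch2}, we consider its unitary part
$$\U_{\la,k}=\V_{\la,k}(\V_{\la,k}^*\V_{\la,k})^{-1/2}.$$
An invariant function $f$ on $M$ induces a function $f_\la$ on $M_\la$, and $\T_k(f)$ induces an operator $\T_{\la,k}(f)$ on $\Hi_{\la,k}$. Charles proved that if $G$ is a torus and $\la$ is a fixed \emph{regular} value of $\mu$, then $\U_{\la,k}\T_{\la,k}(f)\U_{\la,k}^*$ is a Toeplitz operator with principal symbol $f_\la$. Ma and Zhang \cite{MZ} obtained results of this kind for non-abelian groups and for symplectic manifolds, again at a regular value. The failure of unitarity at a regular value is analyzed in these papers and in \cite{Pa,HK}.

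Less is known at singular values. Li \cite{Li} studied the two scalar products there, together with a half-form version of $\V_{\la,k}$. Recently Galasso \cite{Ga} computed the scaling limits of the equivariant Szeg\H{o} kernel, for a fixed representation, at a point of a singular zero level. To our knowledge, no theorem on the reduction of Toeplitz operators by $\U_{\la,k}$ was available at a singular value, nor any estimate that stays uniform as $\la$ approaches one. Our main result gives both.

\begin{theo}\label{tmain}
There is a constant $C$, depending only on $(M,L)$ and the action of $G$, such that
$$\bigl\|\U_{\la,k}\T_{\la,k}(f)\U_{\la,k}^*-\T^r_{\la,k}(f_\la)\bigr\|\leqslant \frac Ck\,\|f\|_{C^2(M)}$$
for every admissible pair $(\la,k)$ and every invariant $f\in C^\infty(M)$.
\end{theo}

Thus $\la$ may depend on $k$ in any way. It may be a critical value, lie on the boundary of the moment polytope or on a wall of the Weyl chamber, or approach these sets at any rate. The stabilizers on $\mu^{-1}(\Or_\la)$ may all have positive dimension. For real $f$, the min-max principle shows that the whole spectrum of $\T_k(f)$ is given by the spectra of the operators $\T^r_{\la,k}(f_\la)$, up to an error $O(k^{-1})$ on each eigenvalue.

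At a fixed regular value, \cite{Ch2} gives more, namely a complete expansion of the symbol in powers of $k^{-1}$. One would like to keep this conclusion at singular values. Our second result shows that it is false from the second term on, so that the error in Theorem~\ref{tmain} is optimal.

\begin{theo}\label{tsharp}
There are a circle action on $(\C\PP^2,\Or(1))$ and a smooth real invariant function $f$ such that, for all $b_0,b_1\in L^\infty(M_0)$,
$$\liminf_{k\to\infty}\ k\,\bigl\|\U_{0,k}\T_{0,k}(f)\U_{0,k}^*-\T^r_{0,k}(b_0+k^{-1}b_1)\bigr\|>0 .$$
\end{theo}

Nevertheless, the correspondence principle, proved in \cite{BMS} for manifolds, holds on every reduced space.

\begin{cor}\label{ccalc}
Let $f,f'\in C^\infty(M)$ be real and invariant. Uniformly over admissible pairs, in operator norm,
\begin{align*}
\T^r_{\la,k}(f_\la)\,\T^r_{\la,k}(f'_\la)&=\T^r_{\la,k}(f_\la f'_\la)+O(k^{-1}),\\
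ik\,[\T^r_{\la,k}(f_\la),\T^r_{\la,k}(f'_\la)]&=\T^r_{\la,k}(\{f,f'\}_\la)+O(k^{-1/2}).
\end{align*}
\end{cor}

We do not claim that the last remainder is optimal.

The proof in \cite{Ch2} applies the stationary phase lemma along the complexified orbits. It also uses that $\V_{\la,k}$, once rescaled, is bounded with bounded inverse. At a singular value the phase degenerates and the boundedness fails (Remark~\ref{rcond}). We use instead a two-sided estimate of the reduced norm by a weighted norm before reduction (Theorem~\ref{tnorm}). It follows from a maximum principle, a bound on the volume of small balls in $M_\la$, and Peetre's maximal function argument \cite{Pe}. We then use that the Hamiltonian flow of an invariant function preserves the Liouville measures of both $M$ and $M_\la$, so that its Kostant--Souriau operator is symmetric for both scalar products. The use of these operators to obtain remainders with few derivatives comes from Charles and Polterovich \cite{CP}.

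Section~\ref{sex} treats the example of Theorem~\ref{tsharp}, and Section~\ref{sGS} fixes the general setting. In Section~\ref{sred} we prove Theorem~\ref{tmain} and Corollary~\ref{ccalc}, assuming two geometric estimates on $M_\la$. These are established in Sections~\ref{svol} and~\ref{slap}.

\section{The example of the projective plane}\label{sex}

Let $S^1$ act on $\C^3$ with weights $(0,1,-1)$, and take $M=\C\PP^2$, $L=\Or(1)$, $\la=0$. Put $x_i=|z_i|^2/|z|^2$. The zero level of $\mu$ is $\{x_1=x_2\}$, and it contains the fixed point $[1:0:0]$. On the open stratum of $M_0$ we have the action-angle coordinates
$$t=x_1+x_2\in(0,1),\qquad \vartheta=\arg(z_1z_2/z_0^2),$$
and the Liouville measure is a constant multiple of $dt\,d\vartheta$. The monomials
$$e_j=z_0^{k-j}(z_1z_2)^{j/2},\qquad j\text{ even},\quad 0\leqslant j\leqslant k,$$
form a basis of $\Hi_{0,k}$ which is orthogonal before and after reduction. Hence $\U_{0,k}$ sends the normalized $e_j$ to the normalized $\V_{0,k}e_j$. We choose
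$$f=2\op{Re}(z_1z_2\bar z_0^2)/|z|^4,\qquad\text{so that}\quad f_0=t(1-t)\cos\vartheta .$$

\begin{proof}[Proof of Theorem \ref{tsharp}]
We compare the matrix entries from $e_j$ to $e_{j+2}$ in the normalized bases. The integral of $x^\alpha$ over $\C\PP^2$ is proportional to $\alpha!/(|\alpha|+2)!$. So the entry of $\T_{0,k}(f)$ is
$$a_{j,k}=\frac{(j+2)\sqrt{(k-j)(k-j-1)}}{2(k+3)(k+4)} .$$
For $b\in L^\infty(M_0)$ let $\hat b(t)=\frac1{2\pi}\int b(t,\vartheta)e^{-i\vartheta}d\vartheta$. Since $|e_j|^2=(t/2)^j(1-t)^{k-j}$ on the zero level, the entry of $\T^r_{0,k}(b)$ is
\begin{equation}\label{eentry}
a^r_{j,k}(b)=\Bigl(\frac{(j+1)(k-j-1)}{(j+2)(k-j)}\Bigr)^{1/2}\int_0^1\hat b\;dp_{j,k},
\end{equation}
where $p_{j,k}$ is the probability measure proportional to $t^{j+1}(1-t)^{k-j-1}dt$. In particular
$$a^r_{j,k}(f_0)=\frac{\sqrt{(j+1)(j+2)(k-j)(k-j-1)}}{2(k+2)(k+3)} .$$
As $k\to\infty$, we obtain
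\begin{equation}\label{elim}
k\bigl(a_{j,k}-a^r_{j,k}(f_0)\bigr)\longrightarrow
\begin{cases}\frac14(1-t)(1-4t)&\text{if } j/k\to t\in(0,1),\\[2pt] 1-\frac1{\sqrt2}&\text{if } j=0.\end{cases}
\end{equation}

Suppose that the lower limit in the theorem vanishes, and pass to a subsequence realizing it. If $t\in(0,1)$ is a Lebesgue point of $\hat b$ and $|j-kt|\leqslant2$, then $a^r_{j,k}(b)\to\hat b(t)$, because $p_{j,k}$ is dominated by a multiple of a Gaussian law of width $O(k^{-1/2})$ centered at $t$. So $\hat b_0=\hat f_0$ almost everywhere. The first line of \eqref{elim} then gives $\hat b_1(t)=\frac14(1-t)(1-4t)$ almost everywhere. By \eqref{eentry}, $a^r_{0,k}(b_1)\to\frac1{4\sqrt2}$. This contradicts the second line of \eqref{elim}.
\end{proof}

\begin{rem}\label{rcond}
The ratio $\|\V_{0,k}e_j\|^2/\|e_j\|^2$ is of order $k$ for $j=0$, and of order $k^{1/2}$ for $j\sim k/2$. So no rescaling of $\V_{0,k}$ is uniformly bounded together with its inverse. \qed
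\end{rem}

\section{The Guillemin--Sternberg isomorphism}\label{sGS}

From now on $(\la,k)$ is admissible. The letters $C,c$ denote positive constants that depend only on $(M,L)$ and the action, and never on $(\la,k)$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to such constants.

\subsection{Conventions}
The K\"ahler metric is $\ga=\om(\cdot,J\cdot)$, and $\Delta=\op{div}\grad$. The Hamiltonian vector field of a real function $f$ is $X_f=J\grad f$, so that $\om(X_f,\cdot)+df=0$, and $\{f,f'\}=X_ff'$. The Kostant--Souriau operators
$$\Q_f=f+\tfrac1{ik}\nabla_{X_f}$$
satisfy $ik[\Q_f,\Q_{f'}]=\Q_{\{f,f'\}}$. If $\Psi,\Psi'$ are holomorphic sections with pointwise product $\varphi=(\Psi,\Psi')$, then
\begin{equation}\label{eKS}
(\Q_f\Psi,\Psi')=f\varphi+\tfrac1{2ik}(X_f+i\grad f)\varphi .
\end{equation}
Integrating over $M$ gives Tuynman's formula \cite{Tu}:
\begin{equation}\label{eTu}
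\Pi_k\Q_f\Pi_k=\T_k\bigl(f-\tfrac1{2k}\Delta f\bigr).
\end{equation}
For $\xi\in\g$, the vector field $\xi^\#$ is the Hamiltonian vector field of $\mu_\xi=\langle\mu,\xi\rangle$, and the pull-back of sections by $\exp(t\xi)$ is generated by $ik\Q_{\mu_\xi}$. We identify $\g$ with $\g^*$ by an invariant scalar product. A \emph{weight} of a compact connected group is a linear form $\alpha$ on its Lie algebra such that $i\alpha$ is the differential of a character. A dominant weight of $G$ is understood as a weight of a fixed maximal torus.

\subsection{Coadjoint orbits}
Write $\la=\la_c+\sum_{i=1}^\ell\la_i\varpi_i$, where $\la_c$ is central and the $\varpi_i$ are the fundamental weights. The $\la_i$ are bounded, and the $k\la_i$ are nonnegative integers. Let $F_i$ be the dual of the $i$-th fundamental representation. It is a unitary representation of a finite cover $\tilde G$ of $G$.

For each $i$ with $\la_i>0$ there is an equivariant map $p_i:\Or_\la\to\PP(F_i)$ sending $\la$ to the lowest weight line. Together these maps embed $\Or_\la$ as a complex submanifold of a product of projective spaces. We give $\Or_\la$ the K\"ahler form $\sum\la_ip_i^*\om_{FS}$, where $-i\om_{FS}$ is the curvature of $\Or(1)$. The bundle $L_{\la,k}=\bigotimes p_i^*\Or(k\la_i)$ has a $G$-action with moment map $o\mapsto-o$. By the Borel--Weil theorem, its holomorphic sections form an irreducible representation $\mathcal E_{\la,k}$. We integrate over $\Or_\la$ with the invariant probability measure.

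Let $\theta_i(o,o')\in[0,\pi/2]$ be the angle between the lines $p_i(o)$ and $p_i(o')$. We use the invariant distance
$$d_{\Or_\la}(o,o')=\Bigl(\sum\la_i\,\theta_i(o,o')^2\Bigr)^{1/2},$$
which makes sense for every coadjoint orbit, integral or not. If $\mu_i$ is the moment map of $\PP(F_i)$, then $o=\la_c-\sum\la_i\mu_i(p_i(o))$. Hence, for bounded $\la$,
\begin{equation}\label{eorb}
|o-o'|\lesssim d_{\Or_\la}(o,o'),\qquad d_{\Or_\la}(o,go)\lesssim d_G(e,g).
\end{equation}

\subsection{The reduced spaces}\label{ssred}
Let $Z=M\times\Or_\la$, with the bundle $L^k\boxtimes L_{\la,k}$, the moment map $\Phi(x,o)=\mu(x)-o$ and the product measure $dz$. By definition
$$\Hi_{\la,k}=(\Hi_k\otimes\mathcal E_{\la,k})^G$$
is the space of invariant holomorphic sections over $Z$. For invariant $f$, $\T_{\la,k}(f)$ is the restriction of $\T_k(f)\otimes\op{Id}$. Functions on $M$ are also regarded as functions on $Z$. Every $\Psi\in\Hi_{\la,k}$ is invariant under the complexified group $G_\C$, and
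\begin{equation}\label{eode}
(J\xi^\#)(\Psi,\Psi')=2k\Phi_\xi\,(\Psi,\Psi'),\qquad (J\xi^\#)\Phi_\xi=-|\xi^\#|^2
\end{equation}
for $\Psi,\Psi'\in\Hi_{\la,k}$ and $\xi\in\g$.

Put $P=\Phi^{-1}(0)$, so that $M_\la=P/G$. We use the following facts from \cite{Ki,SL,Sj}. The space $M_\la$ is connected and is divided by orbit types into finitely many K\"ahler manifolds. One stratum $M_\la^\circ$ is open and dense, of finite volume and of real dimension $2m$, where $m$ depends on $\la$. The others have dimension at most $2m-2$. The preimage $P^\circ$ of $M_\la^\circ$ is a submanifold of $Z$, and $P^\circ\to M^\circ_\la$ is a Riemannian submersion. Its horizontal space at $z$ consists of the $G_z$-fixed vectors orthogonal to $\g.z+J\g.z$.

Let $\nu$ be the invariant measure on $P^\circ$ whose image is the Liouville measure $\vol$ of $M_\la^\circ$. If $m=0$ it has mass one. The $L^2$ sections on $M_\la$ are the invariant sections over $P^\circ$ that are square integrable for $\nu$. The map $\V=\V_{\la,k}$ is restriction to $P^\circ$. By Theorem~\ref{tGS}, its image is the space $\Hi^r_{\la,k}$ of global sections of the reduced holomorphic sheaf of \cite{Sj}. We denote by $\Pi^r$ the orthogonal projector onto $\Hi^r_{\la,k}$, and set $\T^r_{\la,k}(b)=\Pi^rb\,\Pi^r$.

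\subsection{Distances}
On $Z$ we use the distance $d=(d_M^2+d_{\Or_\la}^2)^{1/2}$. Put
$$\bar d(z,z')=\min_{g\in G}d(z,gz'),\qquad \Lambda=1+\sqrt k\,d,\qquad\bar\Lambda=1+\sqrt k\,\bar d .$$
We write $B(z,r)$ for the open balls of $d$, and $\bar B(z,r)=G.B(z,r)$.

There is an exponent $D$ such that every ball of radius $Rr$, with $R\geqslant1$, is covered by $CR^D$ balls of radius $r$, in $Z$ as well as in $\Or_\la$. Indeed this property holds in $M$ and in the projective spaces, and it is stable under rescaling, products and passage to subspaces. Balls of equal radius have comparable measures in $M$ and equal measures in $\Or_\la$. So the measure of $B(z,Rr)$ is at most $CR^D$ times that of $B(z,r)$. Writing $|\cdot|$ for the measure $dz$, we also have
\begin{equation}\label{edoub}
|\bar B(z,Rr)|\lesssim R^D|\bar B(z,r)| .
\end{equation}
To see this, take a maximal $2r$-separated subset of $G.z$. The balls of radius $r$ around its points are disjoint, and those of radius $(R+2)r$ cover $\bar B(z,Rr)$.

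\section{Reduction of Toeplitz operators}\label{sred}

\subsection{Two geometric estimates}
The following statements are proved in Sections~\ref{svol} and~\ref{slap}.

\begin{theo}\label{tvol}
For every $z\in P$ we have $\nu(\bar B(z,r))\lesssim r^{2m}$ for all $r>0$, and $\nu(\bar B(z,r))\gtrsim r^{2m}$ for $0<r\leqslant k^{-1/2}$.
\end{theo}

\begin{theo}\label{tlap}
Let $f\in C^\infty(M)$ be real and invariant, and let $\Delta_\la$ be the Laplacian of $M_\la^\circ$. Then $|\Delta_\la f_\la|\lesssim\|f\|_{C^2}$, and for $\Psi,\Psi'\in\Hi_{\la,k}$,
\begin{equation}\label{eTur}
\int(\Q_f\Psi,\Psi')\,d\nu=\int\bigl(f_\la-\tfrac1{2k}\Delta_\la f_\la\bigr)(\Psi,\Psi')\,d\nu .
\end{equation}
Moreover $\int(\Q_f\Psi,\Psi')\,d\nu=\int(\Psi,\Q_f\Psi')\,d\nu$ for all smooth invariant sections $\Psi,\Psi'$ over $Z$.
\end{theo}

\subsection{Pointwise estimates}
Fix $A=D+1$. The \emph{maximal function} of $\Psi\in\Hi_{\la,k}$ is
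$$\Psi^*(z)=\sup_{z'\in Z}|\Psi(z')|\,\Lambda(z,z')^{-A}.$$
It is invariant, and it satisfies $|\Psi|\leqslant\Psi^*$ and $\Psi^*(z')\leqslant\bar\Lambda(z,z')^A\Psi^*(z)$. Let $\Pi$ be the orthogonal projector onto all the holomorphic sections over $Z$.

\begin{lemma}\label{lpoint}
Let $\Psi\in\Hi_{\la,k}$, let $f$ be real and invariant, and put $\T=\T_{\la,k}(f)$.
\begin{enumerate}
\item For every $N$, $\int|\Pi(z,z')|\,\Lambda(z,z')^Ndz'\leqslant C_N$.
\item If $\bar d(z,z')\leqslant k^{-1/2}$, then $\bigl||\Psi(z)|-|\Psi(z')|\bigr|\lesssim\sqrt k\,\bar d(z,z')\Psi^*(z)$.
\item $|f\Psi-\T\Psi|\lesssim k^{-1/2}\|f\|_{C^1}\Psi^*$ and $|\Q_f\Psi-\T\Psi|\lesssim k^{-1}\|f\|_{C^2}\Psi^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) it suffices to treat the two factors of $Z$ separately. By invariance, we may replace $\bar d$ with $d$ in (2).

\emph{The factor $M$.} Let $n=\dim_\C M$. By \cite{BoSj}, in the form given in \cite{Ch1},
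$$\Pi_k(x,y)=k^nE(x,y)^ka(x,y,k)+O(k^{-\infty}),$$
where the remainder is $O(k^{-\infty})$ together with its derivatives. Here $a(\cdot,k)$ is bounded in $C^1$, and $E$ is a smooth section of $L\boxtimes\bar L$ with $|E|\leqslant e^{-cd_M^2}$. At the points of the diagonal, $E=1$ and $\nabla E=0$. Thus, for every $N$,
$$|\Pi_k(x,y)|+k^{-1/2}|\nabla\Pi_k(x,y)|\leqslant C_Nk^n\bigl(1+\sqrt k\,d_M(x,y)\bigr)^{-N}.$$
The reproducing formula now gives (1) and (2) in the variable $x$, as well as the first estimate of (3).

The kernel of $[\Q_f,\Pi_k]$ is
$$\bigl(f(x)-f(y)+\tfrac1{ik}\nabla_{\tilde X}\bigr)\Pi_k(x,y),\qquad\tilde X=(X_f(x),X_f(y)).$$
Near the diagonal write $\nabla E=i\beta\otimes E$. The one-form $\beta$ vanishes at the points of the diagonal, and $d\beta=\om_y-\om_x$. Put $F=f(x)-f(y)+\beta(\tilde X)$. Since $\tilde X$ is tangent to the diagonal, the Lie derivative $\mathcal L_{\tilde X}\beta$ vanishes there. By Cartan's formula, $F$ and $dF$ vanish on the diagonal. The second derivatives of $f$ enter $dF$ only multiplied by $\beta$, so $|dF|\lesssim\|f\|_{C^2}d_M$ and $|F|\lesssim\|f\|_{C^2}d_M^2$. Hence the kernel of $[\Q_f,\Pi_k]$ is bounded by $C_N\|f\|_{C^2}k^{n-1}(1+\sqrt k\,d_M)^{-N}$. By \eqref{eTu},
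$$\Q_f\Psi-\T\Psi=[\Q_f,\Pi_k]\Psi-\tfrac1{2k}\Pi_k\bigl((\Delta f)\Psi\bigr),$$
and the second estimate of (3) follows.

\emph{The factor $\Or_\la$.} Put $m_i=k\la_i$, keeping only the indices with $m_i\geqslant1$, and represent $p_i(o)$ by a unit vector $u_i$. The reproducing kernel is
$$\dim\mathcal E_{\la,k}\ \prod\langle u_i,u_i''\rangle^{m_i}.$$
Indeed both kernels are holomorphic in $o$ and antiholomorphic in $o''$, and they agree on the diagonal by homogeneity. The product has modulus at most $\exp(-kd_{\Or_\la}^2/2)$. On the ball of radius $k^{-1/2}$ its modulus is at least $e^{-1}$, and the integral of its squared modulus is $1/\dim\mathcal E_{\la,k}$. So this ball has measure at most $e^2/\dim\mathcal E_{\la,k}$. With the covering property, this gives (1).

For (2), join each $u_i$ to a representative of $p_i(o')$ by a horizontal geodesic of length $\theta_i(o,o')$, and differentiate the product along these paths. For $m_i\geqslant1$ and $0\leqslant\theta\leqslant\pi/2$ we have
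$$m_i\cos^{m_i-1}\theta\,\sin\theta\lesssim\sqrt{m_i}\,e^{-cm_i\theta^2}.$$
So the product varies by at most $C\sqrt k\,d_{\Or_\la}(o,o')\exp(-ck\,d_{\Or_\la}(o,o'')^2)$. Integrating against $\Psi$ gives (2).
\end{proof}

\subsection{Norm of the invariant states}
The concavity of $\log|\Psi|$ along imaginary orbits goes back to \cite{KN,GS1}. We need a quantitative form of it that remains valid when $\xi^\#$ degenerates.

\begin{prop}\label{pmax}
For every $\Psi\in\Hi_{\la,k}$ and $z\in Z$ there is $y\in P$ such that
$$|\Psi(z)|\leqslant e^{-ck\,d(z,y)^2}|\Psi(y)| .$$
\end{prop}

\begin{proof}
We first show that every trajectory $z_t=\exp(it\xi)z$ of $J\xi^\#$ satisfies
\begin{equation}\label{edist}
d(z_0,z_1)^2\lesssim\int_0^1\min(t,1-t)\,|\xi^\#(z_t)|^2dt .
\end{equation}
In a projective space, $z_t=[e^{tS}u]$ with $S$ Hermitian. Let $\psi(t)=\log|e^{tS}u|^2$, so that $\psi''=2|\xi^\#(z_t)|^2$. The angle $\theta$ between $z_0$ and $z_1$ satisfies
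$$\theta^2\leqslant-\log\cos^2\theta=\psi(0)+\psi(1)-2\psi(\tfrac12)=\int_0^1\min(t,1-t)\,\psi''(t)\,dt .$$
We apply this to each $p_i$, and to a fixed equivariant Kodaira embedding of $M$, which is bi-Lipschitz. Summing with the coefficients $\la_i$ and $1$ gives \eqref{edist}.

Assume $\Psi(z)\neq0$. The function $g\mapsto\log|\Psi(gz)|^2$ descends to the symmetric space $G\backslash G_\C$. By \eqref{eode}, its gradient has norm $2k|\Phi(gz)|$. Maximize it over the closed geodesic ball $\{G\exp(i\xi):|\xi|\leqslant R\}$. Let $\xi$ be a maximizer, $y_R=\exp(i\xi)z$, and $\phi(t)=\log|\Psi(z_t)|^2$. Then $\phi'(1)\geqslant0$ and $\phi''=-2k|\xi^\#(z_t)|^2$. By \eqref{edist},
$$\phi(0)=\phi(1)-\phi'(1)+\int_0^1t\,\phi''(t)\,dt\leqslant\phi(1)-ck\,d(z,y_R)^2 .$$
At the maximizer the gradient either vanishes, or is radial with norm $\phi'(1)/R$. By concavity $\phi'(1)\leqslant\phi(1)-\phi(0)$, which is bounded independently of $R$. So $\Phi(y_R)\to0$ as $R\to\infty$, and any limit point $y$ of $y_R$ has the required properties.
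\end{proof}

Let $v(z)=|\bar B(z,k^{-1/2})|$ be the volume of the tube of radius $k^{-1/2}$ around the orbit of $z$. Call a positive invariant function $\rho$ on $Z$ \emph{tempered} if $\rho(z)\leqslant\bar\Lambda(z,z')^A\rho(z')$ for all $z,z'$.

\begin{theo}\label{tnorm}
Let each of $\tau,\tau'$ be one of the two measures $dz/v$ and $k^m\nu$. For every tempered $\rho$ and every $\Psi\in\Hi_{\la,k}$,
\begin{equation}\label{esamp}
\int(\Psi^*)^2\rho\,d\tau\lesssim\int|\Psi|^2\rho\,d\tau',
\end{equation}
with a constant independent of $\rho$. In particular,
$$k^m\|\V\Psi\|^2\asymp\int_Z|\Psi(z)|^2\,\frac{dz}{v(z)} .$$
\end{theo}

\begin{proof}
By \eqref{edoub} and Theorem~\ref{tvol}, both measures satisfy
$$\tau(\bar B(z,k^{-1/2}))\lesssim1\quad(z\in Z),\qquad\tau(\bar B(y,\delta k^{-1/2}))\geqslant c(\delta)>0\quad(y\in P,\ 0<\delta\leqslant1).$$
The first bound and the covering property give
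\begin{equation}\label{eint}
\int\bar\Lambda(z,z')^{-A}d\tau(z)\lesssim1\qquad\text{for all }z'\in Z.
\end{equation}

The Gaussian factor in Proposition~\ref{pmax} absorbs any power of $\Lambda$, so
$$\Psi^*(z)\lesssim\sup_{y\in P}|\Psi(y)|\,\bar\Lambda(z,y)^{-A}.$$
For $y\in P$, averaging Lemma~\ref{lpoint}(2) over $\bar B(y,\delta k^{-1/2})$ gives
$$|\Psi(y)|\leqslant c(\delta)^{-1/2}\Bigl(\int_{\bar B(y,\delta k^{-1/2})}|\Psi|^2d\tau'\Bigr)^{1/2}+C\delta\,\Psi^*(y).$$
Since $\Psi^*(y)\bar\Lambda(z,y)^{-A}\leqslant\Psi^*(z)$, these two inequalities imply
$$\Psi^*(z)\leqslant Cc(\delta)^{-1/2}\Bigl(\int\bar\Lambda(z,z')^{-2A}|\Psi(z')|^2d\tau'(z')\Bigr)^{1/2}+C\delta\,\Psi^*(z).$$
Fix $\delta$ with $C\delta\leqslant\frac12$ and absorb the last term. Then square, multiply by $\rho(z)\leqslant\bar\Lambda(z,z')^A\rho(z')$, and integrate with respect to $\tau$. By \eqref{eint} we obtain \eqref{esamp}. The last assertion is the case $\rho=1$.
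\end{proof}

\subsection{Proof of Theorem \ref{tmain}}
We may assume that $f$ is real and $\|f\|_{C^2}\leqslant1$. Put $\T=\T_{\la,k}(f)$ and $\U=\U_{\la,k}$. We first conjugate by $\V$. By Lemma~\ref{lpoint}(3) and \eqref{esamp},
\begin{equation}\label{eQT}
\|\Q_f\Psi-\T\Psi\|_{L^2(\nu)}\lesssim k^{-1}\|\V\Psi\| .
\end{equation}
With Theorem~\ref{tlap}, this yields
\begin{equation}\label{eV}
\|\V\T\V^{-1}-\T^r_{\la,k}(f_\la)\|\lesssim k^{-1}.
\end{equation}
Let $\Gamma=k^m\V^*\V$, so that $\V\T\V^{-1}=\U\,\Gamma^{1/2}\T\Gamma^{-1/2}\,\U^*$. It remains to show that $\Gamma^{1/2}\T\Gamma^{-1/2}-\T$ is $O(k^{-1})$. This follows from the next two lemmas, and the theorem is then a consequence of \eqref{eV}.

\begin{lemma}
If $\Gamma$ is a positive definite matrix and $\T$ a Hermitian matrix, then
$$\|\Gamma^{1/2}\T\Gamma^{-1/2}-\T\|\leqslant C\,\|\Gamma\T\Gamma^{-1}-\T\|$$
with an absolute constant $C$.
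\end{lemma}

\begin{proof}
Put $S=\Gamma\T\Gamma^{-1}-\Gamma^{-1}\T\Gamma$. Taking adjoints shows that $\|S\|\leqslant2\|\Gamma\T\Gamma^{-1}-\T\|$. The function $(e^{t/2}-1)/(2\sinh t)$ is in the Schwartz class, so it equals $\int\chi(s)e^{ist}ds$ with $\chi$ integrable. Comparing entries in an eigenbasis of $\Gamma$, we find
$$\Gamma^{1/2}\T\Gamma^{-1/2}-\T=\int\chi(s)\,\Gamma^{is}S\,\Gamma^{-is}ds .$$
The operators $\Gamma^{is}$ are unitary, and the lemma follows.
\end{proof}

\begin{lemma}
For $\Gamma=k^m\V^*\V$ and $\T=\T_{\la,k}(f)$ we have $\|\Gamma\T\Gamma^{-1}-\T\|\lesssim k^{-1}$.
\end{lemma}

\begin{proof}
For $R\geqslant1$ define an invariant function $\rho$ by
$$\rho(z)^{-1}=\int_Z\bigl(1+R^{-1}\sqrt k\,\bar d(z,z')\bigr)^{-A}dz' .$$
The ratio $\rho(z')/\rho(z)$ and its inverse are at most $(1+R^{-1}\sqrt k\,\bar d(z,z'))^A$. Hence $\rho$ and $\rho^{-1}$ are tempered, and
$$|\rho(z')-\rho(z)|\leqslant R^{-1}\Lambda(z,z')^A\rho(z).$$
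By Lemma~\ref{lpoint}(1), for $\Psi\in\Hi_{\la,k}$,
$$|\Pi(\rho\Psi)-\rho\Psi|\leqslant CR^{-1}\rho\,\Psi^*,$$
with $C$ independent of $R$. Put $I=k^m\int\rho|\Psi|^2d\nu$. The section $\Pi(\rho\Psi)$ is invariant, so it belongs to $\Hi_{\la,k}$. Using \eqref{esamp}, we get
$$I\leqslant|\langle\Gamma\Psi,\Pi(\rho\Psi)\rangle|+CR^{-1}k^m\!\int(\Psi^*)^2\rho\,d\nu\leqslant\|\Gamma\Psi\|\,\|\rho\Psi\|+C'R^{-1}I .$$
We now fix $R=\max(1,2C')$, so that $I\leqslant2\|\Gamma\Psi\|\,\|\rho\Psi\|$. For this $R$, \eqref{edoub} gives $\rho\asymp1/v$. By \eqref{esamp} again,
$$\|\rho\Psi\|^2\asymp\int|\Psi|^2\rho\,\frac{dz}{v}\lesssim I.$$
Therefore $I\lesssim\|\Gamma\Psi\|^2$. Applying \eqref{esamp} with $\rho$ and with $\rho^{-1}$, we conclude that
\begin{equation}\label{etwo}
k^m\!\int(\Psi^*)^2\rho\,d\nu\lesssim\|\Gamma\Psi\|^2,\qquad k^m\!\int(\Psi^*)^2\rho^{-1}d\nu\lesssim\|\Psi\|^2 .
\end{equation}

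The operator $\T$ is self-adjoint, and $\Q_f$ is symmetric for $\nu$ by Theorem~\ref{tlap}. So for $\Psi_1,\Psi_2\in\Hi_{\la,k}$,
$$\langle(\Gamma\T-\T\Gamma)\Psi_1,\Psi_2\rangle=k^m\!\int\Bigl[\bigl((\T-\Q_f)\Psi_1,\Psi_2\bigr)-\bigl(\Psi_1,(\T-\Q_f)\Psi_2\bigr)\Bigr]d\nu .$$
By Lemma~\ref{lpoint}(3), this is at most $Ck^{m-1}\int\Psi_1^*\Psi_2^*\,d\nu$ in modulus. The Cauchy--Schwarz inequality and \eqref{etwo} bound it by $Ck^{-1}\|\Gamma\Psi_1\|\,\|\Psi_2\|$, which is the assertion.
\end{proof}

\begin{rem}
Let $\T_k$ be any Toeplitz operator of $M$, with principal symbol $f$ not necessarily invariant. The compression of $\T_k\otimes\op{Id}$ to $\Hi_{\la,k}$ is $\T_{\la,k}(f^G)+O(k^{-1})$, where $f^G$ is the average of $f$ over $G$. So Theorem~\ref{tmain} applies to it, with the reduced symbol $(f^G)_\la$. \qed
\end{rem}

\subsection{Proof of Corollary \ref{ccalc}}
We write $\T^r$ for $\T^r_{\la,k}$ and drop the index $\la$ on functions. Lemma~\ref{lpoint}(3) and \eqref{esamp} give $(1-\Pi^r)f\,\Pi^r=O(k^{-1/2})$. Since
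$$\T^r(ab)-\T^r(a)\T^r(b)=\Pi^ra(1-\Pi^r)b\,\Pi^r$$
for bounded $a,b$, the product formula follows. We also get $[\T^r(f),\T^r(b)]=O(k^{-1/2})\|b\|_\infty$.

Let $\Q^r_f=\T^r(f-\frac1{2k}\Delta_\la f)$. By the last estimate and Theorem~\ref{tlap},
$$[\T^r(f),\T^r(f')]=[\Q^r_f,\Q^r_{f'}]+O(k^{-3/2}).$$
By \eqref{eTur}, $\Q_f^r\V\Psi$ is the orthogonal projection of $\Q_f\Psi|_{P^\circ}$ onto $\Hi^r_{\la,k}$. By \eqref{eQT}, the orthogonal component is $O(k^{-1})\|\V\Psi\|$. Using the symmetry of $\Q_f$, we get
$$\langle\Q^r_f\Q^r_{f'}\V\Psi,\V\Psi'\rangle=\int(\Q_f\Q_{f'}\Psi,\Psi')\,d\nu+O(k^{-2})\|\V\Psi\|\,\|\V\Psi'\| .$$
Hence $ik[\Q^r_f,\Q^r_{f'}]=\Q^r_{\{f,f'\}}+O(k^{-1})=\T^r(\{f,f'\})+O(k^{-1})$. \qed

\section{Volume of balls in the reduced spaces}\label{svol}

We prove Theorem~\ref{tvol} by induction on the singularities. As $\la$ varies, some directions of $M_\la$ may collapse. The point is that integrality keeps them from being smaller than $k^{-1/2}$.

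\subsection{A local statement}
Let $(N,\mu)$ be a Hamiltonian manifold for a compact connected group $G$, with an invariant Riemannian metric. It need not be compact or K\"ahler. For a coadjoint orbit $\Or$, we give $N_\Or=\mu^{-1}(\Or)/G$ the distance
\begin{equation}\label{edN}
\min_{g\in G}\bigl(d_N(x,gx')+d_\Or(\mu(x),g\mu(x'))\bigr)
\end{equation}
and the Liouville measure $\vol$ of its open strata. Its dimension is locally constant \cite{SL}, and we denote it by $2m$. For real $\kappa>0$, we say that $(\Or,\kappa)$ is \emph{integral for $N$} if:
\begin{enumerate}
\item[(I1)] the coefficients $\la_i$ of $\Or$ satisfy $\kappa\la_i\in\Z$;
\item[(I2)] whenever $x\in N$ and $o\in\Or$ is fixed by the identity component $G_x^0$ of $G_x$, the restriction of $\kappa(o-\mu(x))$ to $\g_x$ is a weight of $G_x^0$.
\end{enumerate}

\begin{prop}\label{pvol}
Every $x_0\in N$ has an invariant neighborhood $\Omega$, with constants $C,r_0>0$, such that the following holds. For $x\in\Omega$, $\Or=G.\mu(x)$ and $0<r\leqslant r_0$, the ball of $N_\Or$ with center $[x]$ and radius $r$ satisfies
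\begin{align}
\vol B([x],r)&\leqslant Cr^{2m},\label{eU}\\
\vol B([x],r)&\geqslant C^{-1}r^{2m}\quad\text{if $(\Or,\kappa)$ is integral for $N$ and $r\leqslant\kappa^{-1/2}$}.\label{eL}
\end{align}
\end{prop}

If $(\la,k)$ is admissible, then $(\Or_\la,k)$ is integral for $M$, since $G_x^0$ acts on the fiber of $L^k\boxtimes L_{\la,k}$ at $(x,o)$. The distance \eqref{edN} is equivalent to $\bar d$. So Theorem~\ref{tvol} follows from Proposition~\ref{pvol} by compactness of $M$. For $r>r_0$, one uses the covering property for the upper bound and monotonicity for the lower bound.

We turn to the proof of the proposition, where constants may depend on $N$ and $x_0$. Let $\alpha=\mu(x_0)$, $K=G_\alpha$ and $H=G_{x_0}\subset K$. The group $K$ is connected. We argue by induction on the triple $(\dim K,\dim H,\#\pi_0(H))$, ordered lexicographically.

\subsection{The local model}
We use the symplectic cross-section theorem and the Marle--Guillemin--Sternberg normal form \cite{GS2,SL}. Let $\mm$ be the orthogonal complement of $\h$ in $\kk$. There is a unitary representation $W$ of $H$, with quadratic moment map $\mu_W$, having the following property. Consider the Hamiltonian $K$-manifold
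$$Y=K\times_H(\mm\times W),\qquad\mu_Y[g,\beta,w]=g.(\beta+\mu_W(w)),$$
which is the reduction of $T^*K\times W$ by $H$. Then a neighborhood of $G.x_0$ is $G\times_KY'$, where $Y'$ is a neighborhood of $[e,0,0]$ in $Y$, embedded symplectically, on which $\mu=\alpha+\mu_Y$.

An orbit $\Or$ passing near $\alpha$ meets a small neighborhood of $\alpha$ in $\kk$ along a single $K$-orbit $\alpha+\Or'$. Near $[x_0]$, the space $N_\Or$ is identified, with its symplectic strata, with an open subset of
$$Y_{\Or'}=\{(\beta,w):\ o:=\beta+\mu_W(w)\in\Or'\}/H .$$
On this space we use the distance
$$\delta\bigl((\beta,w),(\beta',w')\bigr)=\min_{h\in H}\bigl(|w-hw'|+d_{\Or'}(o,ho')\bigr).$$

We claim that $\delta$ and \eqref{edN} are equivalent near $[x_0]$, uniformly in $\Or$. Choose the Weyl chamber so that it contains $\alpha$. The simple roots of $K$ are then among those of $G$. For these roots, the lowest weight vector of $F_i$ generates the corresponding representation of $[\kk,\kk]$. For the others, its line is fixed by $K$. So the coefficients of $\Or'$ are among those of $\Or$, and $d_\Or$ restricts to $d_{\Or'}$. Next, for nearby points with bounded coordinates,
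$$d_N([e,\beta,w],[g,\beta',w'])\asymp\min_{h\in H}\bigl(d_G(e,gh^{-1})+|\beta-h\beta'|+|w-hw'|\bigr).$$
By the second inequality of \eqref{eorb}, restricting the minimum in \eqref{edN} to $g\in H$ changes it by a bounded factor. By the first one, $|\beta-h\beta'|\leqslant|o-ho'|\lesssim d_{\Or'}(o,ho')$. This proves the claim. The same argument compares $\delta$ with the distance \eqref{edN} of $Y$ itself, near any compact subset of $Y$.

We make two simplifications. The subspace $W^H$ splits off from $Y_{\Or'}$ as a Euclidean factor, so we may assume $W^H=0$. Let $\cc$ be the intersection of $\mm$ with the center of $\kk$. Translating $\beta$ and $\Or'$ by an element of $\cc$ preserves $\delta$ and the measure, so we may assume $\Or'\perp\cc$.

If $(\Or,\kappa)$ is integral for $N$, then $(\Or',\kappa)$ is integral for $Y$. Condition (I1) is clear. For (I2), let $y=[e,\beta,w]$ have stabilizer $H'\subset H$. Then $\mu_Y(y)$ vanishes on $\h'$, and so does every element of $\cc$. For small $t>0$, the point $[e,t^2\beta,tw]$ defines a point $x\in N$ with stabilizer $H'$ and $\mu(x)|_{\h'}=\alpha|_{\h'}$. Condition (I2) for $N$ at $x$ is then condition (I2) for $Y$ at $y$.

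Finally, $Y_{\Or'}$ is connected, and hence of pure dimension. Indeed it is the quotient by $H$ of the zero set of $\mu_W(w)-o|_\h$ in $W\times\Or'$. Adding the component $|w|^2$ gives a proper moment map for $H^0\times S^1$. Such a map has connected fibers, and its image meets the Weyl chamber in a convex set \cite{LMTW}. So $|w|^2$ maps the zero set properly onto an interval, with connected fibers.

\subsection{Dilations}
It remains to prove \eqref{eU} and \eqref{eL} in $(Y_{\Or'},\delta)$, for all $\Or'\perp\cc$, all centers $q$ and all $r>0$. We may assume $m>0$, since otherwise $Y_{\Or'}$ is a point of mass one.

For $q=(\beta,w)$ put $|q|=|w|+|o|^{1/2}$. This function is $1$-Lipschitz on $Y_{\Or'}$. The dilation $(\beta,w)\mapsto(t^2\beta,tw)$ maps $Y_{\Or'}$ onto $Y_{t^2\Or'}$. It multiplies $|q|$ and $\delta$ by $t$, and the measure by $t^{2m}$. Since $\mu_Y(y)$ vanishes on $\kk_y$ for every $y$, the pair $(\Or',\kappa)$ is integral for $Y$ if and only if $(t^2\Or',t^{-2}\kappa)$ is.

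The set of $q=(\beta,w)$ with $\beta\perp\cc$ and $1\leqslant|q|\leqslant2$ is compact, and the induction hypothesis applies to $Y$ at each of its points. Indeed, if $w\neq0$, the stabilizer is a proper subgroup of $H$. If $w=0$, then $\mu_Y=\beta$ is not central, so its stabilizer has smaller dimension than $K$. (At the start of the induction this set is empty.) By compactness and dilation, there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{esmall}
\text{\eqref{eU} and \eqref{eL} hold at $q$ whenever } r\leqslant\epsilon|q| .
\end{equation}

\emph{Upper bound.} By the covering property of $W\times\Or'$, the shell $\{1\leqslant|q|\leqslant2\}$ of $Y_{\Or'}$ is covered by a bounded number of balls of radius $\epsilon$ centered in it. So its volume is bounded uniformly in $\Or'$. Dilating and summing over dyadic shells gives $\vol\{|q|\leqslant t\}\lesssim t^{2m}$. If $r>\epsilon|q|$, the ball $B(q,r)$ lies in $\{|q'|\leqslant(1+\epsilon^{-1})r\}$. This proves \eqref{eU}.

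\emph{Lower bound.} Let $(\Or',\kappa)$ be integral and $r\leqslant\kappa^{-1/2}$. There is a constant $c_0\in(0,\frac12)$ such that
\begin{equation}\label{egap}
|o|^{1/2}<c_0\kappa^{-1/2}\ \text{ for } o\in\Or'\quad\Longrightarrow\quad\Or'=\{0\}.
\end{equation}
Indeed, if $\kappa|o|$ is small, then $o$ is central by (I1). By (I2) at $[e,0,0]$, $\kappa o|_\h$ is a small weight of $H^0$, hence zero. So $o\in\cc$, and $o=0$ because $o\perp\cc$.

If $|q|\geqslant c_0r$, we apply \eqref{esmall} to the smaller ball $B(q,\epsilon c_0r)$. If $|q|<c_0r$, then $\Or'=\{0\}$ by \eqref{egap}. In this case $B(q,r)$ contains $\{|q'|<r/2\}$. By homogeneity, this subset of the fixed cone $Y_{\{0\}}$ has volume equal to a positive constant times $r^{2m}$. This proves \eqref{eL} and completes the proof of Proposition~\ref{pvol}. \qed

\section{The Laplacian of the reduced spaces}\label{slap}

The second fundamental form of $P^\circ$ may be unbounded near the singular strata. We show that its pairing with the gradient of a smooth invariant function stays bounded.

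\subsection{Projection onto the orbits}
For linear torus actions, the next lemma is closely related to Stewart's bound on scaled pseudoinverses \cite{St}.

\begin{lemma}\label{lproj}
Let a compact Lie group $G$ act on a manifold $N$ with a fixed invariant metric $\ga_0$. Let $\Sigma$ be a compact subset of an invariant open set $\Omega$, and let $a\geqslant1$. There is a constant $C$ with the following property. Let $\ga\geqslant a^{-1}\ga_0$ be an invariant metric and $\alpha$ an invariant one-form on $\Omega$, both of $C^1$ norm at most $a$. Then for every $x\in\Sigma$ there is $\eta\in\g$ with $|\eta|\leqslant C$ and
\begin{equation}\label{eeta}
\ga_x(\eta^\#,\xi^\#)=\alpha_x(\xi^\#)\qquad\text{for all }\xi\in\g .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat a neighborhood of a point $x_0\in\Omega$. We argue by induction on $(\dim H,\#\pi_0(H))$, where $H=G_{x_0}$. If $X$ is the vector field $\ga$-dual to $\alpha$, then \eqref{eeta} says that $\eta$ minimizes $|X-\eta^\#|_\ga$ at $x$.

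By the slice theorem and equivariance, we may assume that $N=G\times_HW$ for a representation $W$ of $H$, and that $x$ lies in a small ball of $W$. Let $\mathfrak q$ be an $H$-invariant complement of $\h$ in $\g$. Along this ball, $TN=TW\oplus\mathfrak q^\#$. Let $\bar\ga$ be the quotient metric on $TW\simeq TN/\mathfrak q^\#$, and $\bar\alpha$ the form $\bar\ga$-dual to the class of $X$. They are $H$-invariant and satisfy bounds of the same kind as $\ga$ and $\alpha$. Minimizing first over the $\mathfrak q$-component of $\eta$ leaves the problem \eqref{eeta} for $(H,W,\bar\ga,\bar\alpha)$. The optimal $\mathfrak q$-component is bounded in terms of the $\h$-component. So it is enough to solve the latter problem.

Write $W=W^H\oplus W_1$ and $x=(u,w)$. If $w=0$, take $\eta=0$. Otherwise let $t=|w|$, and pull back $t^{-2}\bar\ga$ and $t^{-2}\bar\alpha$ by the equivariant map
$$\{w'\in W_1:|w'|<2\}\to W,\qquad w'\mapsto(u,tw').$$
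This does not change \eqref{eeta}. The new coefficients are $\bar\ga(u,tw')|_{W_1}$ and $t^{-1}\bar\alpha(u,tw')|_{W_1}$. The covector $\bar\alpha(u,0)|_{W_1}$ is $H$-invariant, hence zero. So the new data are bounded in $C^1$, and the new metric is bounded below, uniformly in $u$ and $t$. The point $x$ now lies on the unit sphere of $W_1$. All stabilizers on this compact set are proper subgroups of $H$, and the induction hypothesis applies.
\end{proof}

\subsection{Proof of Theorem \ref{tlap}}
Assume $\|f\|_{C^2}\leqslant1$, and let $z=(x,o)\in P^\circ$.

\emph{The projection of $X_f$.} We claim that the orthogonal projection of $X_f(z)$ onto $\g.z$ is $\eta^\#(z)$ for some $\eta$ with $|\eta|\lesssim1$. Apply Lemma~\ref{lproj} to the fixed manifold $M\times\bigoplus F_i$ and the group $\tilde G\times(S^1)^\ell$, where the circles act by scalars. We take twice the Euclidean metric on the $F_i$, and the form $\ga(X_f,\cdot)$ pulled back from $M$. Choose unit vectors $u_i\in p_i(o)$. The point $(x,(\sqrt{\la_i}\,u_i)_i)$ stays in a fixed compact set. So we get a bounded minimizer $(\eta,s)$ of
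$$|X_f-\eta^\#|_M^2+2\sum_j\la_j|\eta.u_j+is_ju_j|^2 .$$
The minimum of this expression over $s$ is $|X_f-\eta^\#|^2_Z$. The claim follows.

\emph{The Hessian.} Keep $\eta$ fixed and put $F=f-\Phi_\eta$, so that $F=f$ on $P$. The vector $X_F(z)=X_f(z)-\eta^\#(z)$ is orthogonal to $\g.z$. It is orthogonal to $J\g.z$ because $F$ is constant on $G.z$. It is fixed by $G_z$, because $X_f(z)$ is and the projection is equivariant. By Section~\ref{ssred}, $X_F(z)$ and $\grad F(z)$ are therefore horizontal vectors of $P^\circ$. They are the lifts of $X_{f_\la}$ and $\grad f_\la$.

Since $\grad F(z)$ is tangent to $P^\circ$, the second fundamental form does not contribute to the Hessian of $F|_{P^\circ}$ at $z$. Since horizontal geodesics project to geodesics, the Hessian of $f_\la$ at $[z]$ is the restriction of $\op{Hess}_ZF$ to the horizontal space. Now $2\op{Hess}_Z\Phi_\eta=-\mathcal L_{J\eta^\#}\ga_Z$, where
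$$\ga_Z=\ga+\sum\la_ip_i^*\ga_{FS}.$$
The Lie derivative of each term is bounded by $C|\eta|$ times that term. So $\op{Hess}_ZF$ is bounded relative to $\ga_Z$, uniformly in $\la$, and $|\Delta_\la f_\la|\lesssim1$.

\emph{Integration by parts.} We next check that $\int_{M_\la^\circ}\op{div}X\,d\!\vol=0$ for every bounded $C^1$ vector field $X$ on $M_\la^\circ$ with bounded divergence. We may assume $m>0$. The compact set $M_\la\setminus M_\la^\circ$ is a finite union of manifolds of dimension at most $2m-2$, on which $\bar d$ is locally dominated by a Riemannian distance. So for any $\epsilon>0$ it is covered by finitely many balls with centers $y_j$ and radii $r_j\leqslant1$ such that $\sum r_j^{2m-1}<\epsilon$. The function
$$\chi=\min_j\ \min\bigl(1,(r_j^{-1}\bar d(\cdot,y_j)-1)_+\bigr)$$
is Lipschitz and has compact support in $M^\circ_\la$. By the upper bound of Theorem~\ref{tvol},
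$$\int\bigl(|1-\chi|+|\grad\chi|\bigr)\,d\!\vol\lesssim\epsilon .$$
Since $\int\op{div}(\chi X)\,d\!\vol=0$, the assertion follows by letting $\epsilon\to0$.

Let $\Psi,\Psi'$ be smooth invariant sections over $Z$ and $\varphi=(\Psi,\Psi')$. The function $\varphi$ descends to a function $\varphi_\la$ on $M^\circ_\la$, which is bounded with bounded gradient. On $P^\circ$ we have $X_f\varphi=X_{f_\la}\varphi_\la=\op{div}(\varphi_\la X_{f_\la})$, so $\int X_f\varphi\,d\nu=0$. As
$$(\Q_f\Psi,\Psi')-(\Psi,\Q_f\Psi')=\tfrac1{ik}X_f\varphi,$$
the operator $\Q_f$ is symmetric for $\nu$.

If moreover $\Psi,\Psi'$ are holomorphic, then $d\varphi$ vanishes on $J\g.z$ by \eqref{eode}. Hence
$$(\grad f)\varphi=(\grad F)\varphi=(\grad f_\la)\varphi_\la\quad\text{at } z.$$
Integrating the divergence of $\varphi_\la\grad f_\la$ gives $\int(\grad f)\varphi\,d\nu=-\int\varphi\,\Delta_\la f_\la\,d\nu$. Inserting this in \eqref{eKS} proves \eqref{eTur}. \qed

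\end{document}
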